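\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PSL{PSL(2,\RR)}
\def\D{\Delta}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\la{\lambda}
\def\Ghat{{\widehat G}}
\def\HinX{H_{\infty}(X)}
\def\TinX{{\cal T}_{\infty}(X)}
\def\ComX{{\rm ComAut}(X)}
\def\OO{{\cal O}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\sub}[1]{\par\bigskip\noindent{\bf #1~:}\ }
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\par\medskip\noindent{\it #1~:}\ }

\begin{document}
\baselineskip=16pt

\title{Stretching of geodesics, arithmeticity,\\
and the commensurator action\\
on the hyperbolic solenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper returns to a theorem of Biswas and Nag \cite{BN} about
the {\it universal hyperbolic solenoid} of Sullivan \cite{Su}, and
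gives it an elementary proof.

Let $X=\D/G$ be a compact Riemann surface of genus at least two,
where $\D$ is the unit disc and $G\subset\PSL$ is a torsion free
Fuchsian group. The solenoid $\HinX$ is the inverse limit of the
finite pointed unramified coverings of $X$, and it carries a natural
finite measure. The {\it commensurability automorphism group}
$\ComX$, which is the commensurator of $G$ in $\PSL$, acts on it.
The result singled out in the introduction of \cite{BN}, Theorem 5.1
there and also here, is that {\it this action is ergodic if and only
if $G$ is arithmetic, and also if and only if all its orbits are
dense}.

The proof in \cite{BN} is a short reduction to the criterion of
Margulis \cite[Chapter IX]{Mar}, by which $G$ is arithmetic exactly
when its commensurator is dense. The reduction works in both
directions, so every proof of Theorem 5.1 is also a proof of that
criterion for compact surfaces. Nearly all the difficulty lies in
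the criterion. It is this part that we simplify, and we do not
assume it.

The proofs of the criterion known to us pass through {\it
commensurator superrigidity}: a representation of the commensurator
over a local field, if unbounded on $G$, is extended continuously to
$\PSL$. One route constructs a measurable equivariant boundary map,
by the multiplicative ergodic theorem or by amenability; see
\cite{Mar}, \cite[Section 6.2]{Zi}, and the later treatments
\cite{AB}, \cite{BF}. Another uses generalized harmonic maps
\cite{GKM}. The most economical one we know, due to Monod
\cite[Appendix A]{Mo}, uses the geometry of spaces of square
integrable maps into a CAT(0) space.

The proof below needs no boundary theory, no space of maps, and no
extension of a representation. It has two steps. Any absolute value
$v$ on the field $\RR$, applied to eigenvalues, assigns a length
$\ell_v$ to each closed geodesic of $X$. In Theorem 3.2 we show, by
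the triangle inequality and the {\it pigeonhole principle}, that a
dense commensurator forces $\ell_v$ to be a constant multiple of the
hyperbolic length $\ell$. Indeed, if one geodesic fell short of the
supremum of $\ell_v/\ell$, then finitely many elements of the
commensurator would pass a fixed part of its deficit on to all the
others, and the supremum would drop. In Section 4 one commutator
identity and the {\it parallelogram law} then show that the traces
of $G$ are those of an arithmetic group. Apart from textbook facts,
we quote only Takeuchi's algebraic translation of the definition of
arithmeticity into conditions on traces \cite{Ta}. The superrigidity
theorems are of course much more general than our argument, which
treats the co-compact Fuchsian groups that occur in Theorem 5.1.

Several ingredients have precedents. Testing arithmeticity one
absolute value at a time is Margulis' strategy. The supremum of a
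ratio of lengths is Thurston's stretch constant \cite{Th}. Lemma 3.6
uses Burnside's device of recovering matrix entries from traces;
estimates of the same shape are known for the joint spectral radius
\cite{BW} and for metrics on hyperbolic groups \cite{CR}. The limit
taken in Lemma 4.2 is in the spirit of Otal's recovery of cross
ratios from lengths \cite{Ot}. Hao \cite{Hao} has a statement related
to Theorem 3.2, on metrics with a large coarse commensurator; it
concerns proper actions, and obtains arithmeticity from Margulis'
criterion. The passage from the disc to the solenoid in Section 5 is
essentially that of \cite{BN}.

In Section 6, which is independent of the rest, we add a short proof
of the effectiveness theorem \cite[Theorem 3.14]{BN}.

\section{The commensurator and the solenoid}

We identify ${\rm Aut}(\D)$ with $\PSL$, and write $d$ for the
hyperbolic distance on $\D$. Let $\Ga\subset SL(2,\RR)$ be the
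inverse image of $G$. Recall that $G$ is finitely generated and that
$G\backslash\PSL$ is compact. Every nontrivial element of $G$ is
hyperbolic, and there is another element of $G$ that shares no fixed
point with it.

\sub{II.1. The commensurator}
Throughout, $C=\ComX$ denotes the group of those $c\in\PSL$ for which
$G\cap c^{-1}Gc$ has finite index in $G$ and in $c^{-1}Gc$. For
$c\in C$, the double coset $GcG$ is a {\it finite} union of cosets
$Gs$.

\stat{Lemma 2.1.} {\it The group $C$ is either discrete or dense in
$\PSL$.}

\pf{Proof} The Lie algebra of the closure of $C$ is invariant under
conjugation by $G$. If it had dimension one or two, then either it or
its orthogonal complement for the trace form would be an invariant
line $\RR M\subset sl(2,\RR)$. Then $G$ would permute the one or two
eigenlines of $M$ in $\CC^2$, and the squares of its elements would
have a common fixed point. So the dimension is zero or three. \qed

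\sub{II.2. The action on $\HinX$}
Let $\Ghat$ be the profinite completion of $G$. The solenoid is the
quotient $\HinX=\D\times_G\Ghat$ of $\D\times\Ghat$ by the relation
$(z,h)\sim(gz,gh)$, $g\in G$. We write $[z,h]$ for the class of
$(z,h)$. The measure $\mu_\infty$ on $\HinX$ is locally the product
of hyperbolic area and Haar measure; it is positive on nonempty open
sets.

Given $c\in C$, put $H=G\cap c^{-1}Gc$ and $K=cHc^{-1}$. Their
profinite completions are open subgroups of $\Ghat$, and conjugation
by $c$ extends to an isomorphism $\widehat H\to\widehat K$. This
preserves the Haar measure of $\Ghat$, because $[G:H]=[G:K]$ by
comparison of areas. Every point of $\HinX$ has a representative in
$\D\times\widehat H$, unique up to $H$. The measure preserving action
of $C$ is defined by
\[
c\,[z,h]\,=\,[cz,\,chc^{-1}]\,,\qquad h\in\widehat H\,. \tag{2.2}
\]
This is the action given by formulas (4.18) and (4.19) of \cite{BN}.
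In particular,
\[
g\,[z,h]\,=\,[z,\,hg^{-1}]\,,\qquad g\in G,\ h\in\Ghat\,. \tag{2.3}
\]

\sub{II.3. Arithmetic Fuchsian groups}
We use the standard definition. Let $k\subset\RR$ be a totally real
number field, and let $B$ be a quaternion algebra over $k$ which is
split at the given real place and ramified at the other real places.
Choose an identification $B\otimes_k\RR=M_2(\RR)$ and an order
$\OO\subset B$, and let $\OO^1$ be the group of elements of $\OO$ of
determinant one. The group $G$ is {\it arithmetic} if $\Ga$ is
commensurable with some such $\OO^1$.

\stat{Proposition 2.4.} \cite[Theorem 1]{Ta}\ {\it The group $G$ is
arithmetic if and only if the following two conditions hold.

\noindent {\rm (i)} The field $F=\QQ(\tr\Ga)$ is a number field, and
$\tr\Ga$ consists of algebraic integers.

\noindent {\rm (ii)} Every embedding $F\to\CC$ either is bounded on
$\tr\Ga$, or fixes $(\tr a)^2$ for all $a\in\Ga$.}
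\medskip

This proposition does not involve the commensurator. The algebra and
the order are obtained as linear spans of the subgroup generated by
the squares in $\Ga$.

The easy half of Margulis' criterion is classical; see \cite{Bo} for
the general case.

\stat{Lemma 2.5.} {\it If $G$ is arithmetic, then $C$ is dense in
$\PSL$.}

\pf{Proof} Take $x\in B$ with $\det x>0$, and an integer $n\ge1$ such
that $nx\OO x^{-1}$ and $nx^{-1}\OO x$ lie in $\OO$. Both $x$ and
$x^{-1}$ conjugate the finite index subgroup $\OO^1\cap(1+n\OO)$ of
$\OO^1$ into $\OO^1$. Hence $x/\sqrt{\det x}$ represents an element
of $C$. Since $B$ is dense in $M_2(\RR)$, these elements are dense.
\qed

\section{Lengths measured by an absolute value}

Let $|\cdot|_v$ be any absolute value on the field $\RR$, archimedean
or not. No continuity is assumed. The usual absolute value is written
$|\cdot|$. Each $\ga\in G$ has a lift with eigenvalues $\tau\ge1$ and
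$\tau^{-1}$. Put
\[
\ell(\ga)=2\log\tau\,,\qquad
\ell_v(\ga)=2\log\max\{|\tau|_v\,,\,|\tau|_v^{-1}\}\,. \tag{3.1}
\]
Thus $\ell(\ga)=\min_z d(z,\ga z)$ is the translation length of $\ga$.

\stat{Theorem 3.2.} {\it If $C$ is dense in $\PSL$, then
$\ell_v=\la\ell$ on $G$ for some constant $\la\ge0$.}
\medskip

For the proof we extend $\ell_v$ from closed geodesics to segments,
and establish two estimates.

\sub{III.1. The $v$-length of a segment}
For $g=\pm(g_{ij})\in\PSL$, set $N(g)=2\log\sum_{i,j}|g_{ij}|_v$. Then
$N(gh)\le N(g)+N(h)$ and $N(g^{-1})=N(g)$, so that
\[
|N(egf)-N(g)|\,\le\,N(e)+N(f)\,. \tag{3.3}
\]
Let $R$ be the diameter of $X$. For each $z\in\D$ choose $g_z\in G$
with $d(z,g_z0)\le R$, and define
\[
D(z,w)\,=\,N(g_z^{-1}g_w)\,.
\]
This function satisfies the triangle inequality. Since $G$ is
discrete, it is bounded on the pairs with $d(z,w)\le1$.

Let $z(t)$ run at unit speed along the oriented axis of a nontrivial
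$\ga\in G$. Then
\[
\lim_{t\to\infty}\frac{D(z(0),z(t))}{t}\,=\,
\frac{\ell_v(\ga)}{\ell(\ga)}\,. \tag{3.4}
\]
Indeed, with $n=\lfloor t/\ell(\ga)\rfloor$, the elements
$\ga^{-n}g_{z(t)}$ stay in a finite set. So
$D(z(0),z(t))=N(\ga^n)+O(1)$ by (3.3). Diagonalizing $\ga$ and using
(3.3) again gives $N(\ga^n)=n\ell_v(\ga)+O(1)$.

Cutting the axis into unit segments shows that the limits (3.4) are
bounded independently of $\ga$. Hence
\[
\la\,:=\,\sup_{\ga\ne1}\,\ell_v(\ga)/\ell(\ga)\,<\,\infty\,.
\]

\stat{Lemma 3.5.} {\it For each $c\in C$ there is a constant
$\kappa_c$, depending only on the double coset $GcG$, such that
\[
|D(z',w')-D(z,w)|\,\le\,\kappa_c
\]
whenever $d(z',cz)\le1$ and $d(w',cw)\le1$.}

\pf{Proof} The elements $e=g_{z'}^{-1}cg_z$ and $f=g_{w'}^{-1}cg_w$
lie in $GcG$ and move $0$ by at most $2R+1$. There are only finitely
many such elements, because $GcG$ is a finite union of cosets of a
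discrete group. Now apply (3.3) to
$g_{z'}^{-1}g_{w'}=e\,(g_z^{-1}g_w)\,f^{-1}$. \qed

\stat{Lemma 3.6.} {\it There is a constant $A$ such that
$D(z,w)\le\la\,d(z,w)+A$ for all $z,w\in\D$.}

\pf{Proof} The real span of $\Ga$ is an algebra. In an eigenbasis of
a hyperbolic element of $\Ga$, it contains all diagonal matrices and
a matrix with both off-diagonal entries nonzero. So it is $M_2(\RR)$,
and we may choose a basis $b_1,\dots,b_4$ of $M_2(\RR)$ in $\Ga$.

The trace form is nondegenerate, so the entries of any matrix $a$ are
fixed linear combinations of the four numbers $\tr(ab_i)$. Also,
$|\tr b|_v\le2e^{\ell_v(b)/2}$ for $b\in\Ga$. Therefore, uniformly in
$a\in\Ga$,
\[
N(a)\,\le\,\max_i\ell_v(ab_i)+O(1)\,\le\,
\la\max_i d(0,ab_i0)+O(1)\,\le\,\la\,d(0,a0)+O(1)\,.
\]
Apply this to $g_z^{-1}g_w$, which moves $0$ by at most $d(z,w)+2R$.
\qed

\sub{III.2. The pigeonhole argument}
The density of $C$ has not been used so far.

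\pf{Proof of Theorem 3.2} Suppose that $\ell_v(\ga)<\la\ell(\ga)$ for
some $\ga\in G$. By (3.4), the axis of $\ga$ contains a segment
$[p,q]$, of some length $T>0$, with
\[
D(p,q)\,\le\,\la T-A-1-\kappa_1\,.
\]
Call an oriented geodesic segment $[z,w]$ of length $T$ {\it slow} if
\[
D(z,w)\,\le\,\la T-A-1\,. \tag{3.7}
\]
Let $U\subset\PSL$ be the open set of elements that move both $p$ and
$q$ by less than $1$. By Lemma 3.5, applied to elements of $G$, the
segment $[xp,xq]$ is slow for every $x\in GU$.

We claim that {\it there is a finite set $S\subset C$ such that every
oriented segment of length $T$ is carried to a slow one by some
member of $S$}. Since $C$ is dense, $CU=\PSL$. Since
$G\backslash\PSL$ is compact, finitely many of the open sets $Gc_iU$,
with $c_i\in C$, cover $\PSL$. Choose a finite $S\subset C$ with
$\bigcup_i Gc_i^{-1}G=GS$. Any oriented segment of length $T$ has the
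form $[xp,xq]$, and we can write $x=gc_iu$ with $g\in G$ and $u\in U$.
Take $s\in S$ with $Gs=Gc_i^{-1}g^{-1}$. Then $sx\in GU$, which
proves the claim.

Now let $[z,w]$ be any geodesic segment of length $nT$, and cut it
into $n$ pieces of length $T$. By the pigeonhole principle, a single
$s\in S$ carries $m\ge n/|S|$ of these pieces to slow segments. Thus
$[sz,sw]$ consists of $m$ slow segments and $m+1$ gaps, some of which
may be points. Use (3.7) on the slow segments and Lemma 3.6 on the
gaps. The triangle inequality gives
\[
D(sz,sw)\,\le\,m(\la T-A-1)+\la(n-m)T+(m+1)A\,=\,\la nT-m+A\,.
\]
By Lemma 3.5 it follows that
\[
D(z,w)\,\le\,\la nT-\frac{n}{|S|}+A+\max_{s\in S}\kappa_s\,.
\]
Apply this along the axis of an arbitrary nontrivial $\ga'\in G$, and
let $n\to\infty$. By (3.4),
\[
\frac{\ell_v(\ga')}{\ell(\ga')}\,\le\,\la-\frac{1}{T|S|}\,.
\]
Since $T$ and $S$ do not depend on $\ga'$, this contradicts the
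definition of $\la$. \qed

\section{From lengths to traces}

We can now prove the hard half of Margulis' criterion for $G$.

\stat{Theorem 4.1.} {\it If $C$ is dense in $\PSL$, then $G$ is
arithmetic.}
\medskip

The following lemma brings in the addition of the field.

\stat{Lemma 4.2.} {\it Suppose that $\ell_v=\la\ell$ on $G$, with
$\la>0$. Let $a\in\Ga$ have an eigenvalue $\tau>1$. Put
$x=\tau^{-2}$, and let $y$ be that one of $\tau^{2}$, $\tau^{-2}$ for
which $|y|_v<1$. Then}
\[
|y|_v=x^\la\,,\qquad |1-y|_v=(1-x)^\la\,,\qquad
|1+y|_v=(1+x)^\la\,. \tag{4.3}
\]

\pf{Proof} The first equality is the hypothesis. Consider the
multiplicative function $\chi(r)=|r|_v/|r|^\la$ on
$\RR\setminus\{0\}$. For $g\in\Ga$, the two eigenvalues have sizes
$e^{\pm\ell(g)/2}$ for $|\cdot|$, and $e^{\pm\la\ell(g)/2}$ for
$|\cdot|_v$, in some order. As $\ell(g)\to\infty$ the larger one
dominates in each case. Hence
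\[
\chi(\tr g\pm2)\longrightarrow1\qquad\mbox{as }\
|\tr g|\to\infty\,,\ g\in\Ga\,. \tag{4.4}
\]

Work in an eigenbasis of $a$. Choose $b\in\Ga$ sharing no fixed point
with $a$, and let $\beta_n$ be the product of the two off-diagonal
entries of $b^n$. Then $\beta_1\ne0$. If $\theta^{\pm1}$ are the
eigenvalues of $b$, the Cayley--Hamilton theorem gives
$\beta_n=\beta_1(\theta^n-\theta^{-n})^2/(\theta-\theta^{-1})^2$, so
$|\beta_n|\to\infty$. For $m\ge1$ put
\[
\delta_m\,=\,(\tau^m-\tau^{-m})^2\,=\,(\tr a^m-2)(\tr a^m+2)\,.
\]
Multiplying out the matrices gives
\[
\tr(a^mb^na^{-m}b^{-n})-2\,=\,-\beta_n\delta_m\,.
\]
Fix $m$ and let $n\to\infty$. By (4.4),
$\chi(\delta_m)=\lim_n\chi(\beta_n)^{-1}$, which does not depend on
$m$. But (4.4) also shows that $\chi(\delta_m)\to1$ as $m\to\infty$.
So $\chi(\delta_m)=1$ for every $m$.

Since $\delta_m=x^{-m}(1-x^m)^2=y^{-m}(1-y^m)^2$ and $|y|_v=x^\la$,
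this says that $|1-y^m|_v=(1-x^m)^\la$. The case $m=1$ is the second
equality of (4.3). Dividing the case $m=2$ by it gives the third.
\qed

\pf{Proof of Theorem 4.1} We check the two conditions of Proposition
2.4, using two standard facts about fields. A non-archimedean
absolute value extends to every extension field (use the Gauss norm
on a transcendence basis, and then extend algebraically). An
embedding of a number field $F\subset\CC$ into $\CC$ extends to an
automorphism of $\CC$.

\smallskip\noindent
{\it Condition} (i). Suppose that $r\in\tr\Ga$ is not an algebraic
integer. Then $\QQ(r)$ has a non-archimedean absolute value with
$|r|_v>1$. It comes from a prime in the denominator of $r$ if $r$ is
algebraic, and from the degree of rational functions if $r$ is
transcendental. Extend it to $\RR$, and apply Theorem 3.2. If
$\la=0$, then all eigenvalues have $v$-size one, so $|r|_v\le1$. If
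$\la>0$, then (4.3) gives $|y|_v<1<|1+y|_v$, contrary to the
ultrametric inequality. Both cases are impossible, so all traces are
algebraic integers.

The field $F$ is thus algebraic over $\QQ$. It lies in the finitely
generated field generated by the matrix entries of $\Ga$, so it is a
number field.

\smallskip\noindent
{\it Condition} (ii). Extend a given embedding of $F$ to an
automorphism $\sigma$ of $\CC$, and apply Theorem 3.2 to
$|r|_v=|\sigma(r)|$. If $\la=0$, then $|\sigma(\tr a)|\le2$ for all
$a\in\Ga$. If $\la>0$, take any $a$ as in Lemma 4.2. By (4.3), the
parallelogram law for the complex numbers $1$ and $\sigma(y)$ reads
\[
(1+x)^{2\la}+(1-x)^{2\la}\,=\,2+2x^{2\la}\,.
\]
For $\la<1$, the concavity and strict subadditivity of
$t\mapsto t^\la$ give instead
\[
(1+x)^{2\la}+(1-x)^{2\la}\,\le\,2(1+x^2)^\la\,<\,2+2x^{2\la}\,,
\]
and for $\la>1$ both inequalities are reversed. So $\la=1$. Now (4.3)
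says that $|\sigma(y)|=x$ and $|1+\sigma(y)|=1+x$, which forces
$\sigma(y)=x$. Consequently
\[
\sigma\big((\tr a)^2\big)\,=\,\sigma(y+y^{-1}+2)\,=\,x+x^{-1}+2
\,=\,(\tr a)^2\,.
\]
Up to sign, every element of $\Ga$ is the identity or such an $a$.
This proves (ii). \qed

\section{Ergodicity and density of orbits}

We will use the following standard fact twice. A bounded measurable
function on a second countable locally compact group, which is
invariant almost everywhere under each left translation from a dense
subgroup, is constant almost everywhere; the same holds on the right.
(Its convolutions with continuous functions of compact support are
continuous and invariant, hence constant.)

\stat{Theorem 5.1.} {\it For a compact Riemann surface $X=\D/G$ of
genus at least two, the following are equivalent.

\noindent {\rm (a)} The Fuchsian group $G$ is arithmetic.

\noindent {\rm (b)} The group $\ComX$ acts ergodically on
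$(\HinX,\mu_\infty)$.

\noindent {\rm (c)} Every orbit of $\ComX$ in $\HinX$ is dense.}

\pf{Proof} Suppose that $G$ is not arithmetic. By Theorem 4.1 and
Lemma 2.1, the group $C$ is discrete. Then
\[
[z,h]\,\longmapsto\,d(z,\,C\cdot0)
\]
is a well-defined, continuous and nonconstant function on $\HinX$. It
is $C$-invariant by (2.2). So no orbit is dense, and, as $\mu_\infty$
is positive on nonempty open sets, the action is not ergodic.

Suppose now that $G$ is arithmetic, so that $C$ is dense by Lemma
2.5. Let $f$ be a bounded measurable function on $\HinX$, invariant
almost everywhere under each element of $C$, and lift it to
$\D\times\Ghat$. By (2.3) and the countability of $G$, for almost
every $z$ the function $f(z,\cdot)$ is invariant almost everywhere
under right translation by the dense subgroup $G$ of $\Ghat$. So
$f(z,h)=f_0(z)$ almost everywhere, for some function $f_0$ on $\D$.
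The subgroup $\widehat H$ in (2.2) has positive measure, so
$f_0\circ c=f_0$ almost everywhere for each $c\in C$. The same fact,
applied to $g\mapsto f_0(g0)$ on $\PSL$, shows that $f_0$ is constant
almost everywhere. This proves (b).

Finally, let $E$ be the closure of an orbit. By (2.3), its inverse
image in $\D\times\Ghat$ is a closed set invariant under right
translation by $G$. It therefore equals $E_0\times\Ghat$ for some
nonempty closed $E_0\subset\D$. By (2.2), the set $E_0$ is invariant
under the dense group $C$. So $E_0=\D$, which proves (c). \qed

\section{Effectiveness of the modular action}

For a subgroup $H$ of finite index in $G$, the Teichm\"uller space
${\cal T}(H)$ consists of the M\"obius conjugacy classes of the
representations $\rho_\phi:h\mapsto\phi h\phi^{-1}$. Here $\phi$ runs
through the quasisymmetric homeomorphisms of the circle that
conjugate $H$ into ${\rm Aut}(\D)$. The space $\TinX$ is the direct
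limit of the ${\cal T}(H)$ under restriction. The group
${\rm Vaut}^+(G)$ consists of the orientation preserving isomorphisms
$\alpha$ between finite index subgroups of $G$, taken up to agreement
on a finite index subgroup. It acts on $\TinX$ by
$[\rho]\mapsto[\rho\circ\alpha^{-1}]$.

We quote two classical facts. The Bers embedding (see \cite{N}) maps
${\cal T}(H)$ onto a nonempty open subset of the space $Q(H)$ of
$H$-invariant holomorphic quadratic differentials on the exterior
disc $\D^*$. The image of $[\rho_\phi]$ depends only on the coset
${\rm Aut}(\D)\phi$, and precomposing $\phi$ with
$c\in{\rm Aut}(\D)$ pulls this differential back by $c$. Secondly,
the bicanonical map of a compact Riemann surface of genus at least
three is an embedding. Separation of points by differentials is also
used in \cite[Theorem 6.7]{BN}, for a different purpose.

\stat{Theorem 6.1.} \cite[Theorem 3.14]{BN}\ {\it Only the identity
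of ${\rm Vaut}^+(G)$ acts trivially on $\TinX$.}

\pf{Proof} Let $\alpha$ act trivially. Since it fixes the class of
the inclusion of $G$, its inverse agrees on a finite index subgroup
with conjugation by some $c\in{\rm Aut}(\D)$. Let $H\ne G$ have
finite index in $G$, so that $\D/H$ has genus at least three. For
$[\rho_\phi]\in{\cal T}(H)$, the representations $\rho_{\phi c}$ and
$\rho_\phi$ are conjugate on a finite index subgroup by some
$M\in{\rm Aut}(\D)$. Then $\phi c=M\phi$ on the attracting fixed
points of that subgroup, and hence on the whole circle.

So pull back by $c$ fixes an open subset of $Q(H)$ pointwise, and by
linearity it fixes all of $Q(H)$. Therefore $z$ and $cz$ have the
same bicanonical image, that is, $cz\in Hz$, for all $z\in\D^*$.
Since $H$ is countable, $c\in H$. The group $G$ is residually finite,
so these subgroups $H$ have trivial intersection, and $c=1$. \qed

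\medskip\noindent
{\small AMS Subject Classification: 20H10, 22E40, 30F35, 32G15}

\end{document}
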